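\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eu}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dm}{d_{\max}}
\newtheorem*{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Odd vertices in every genus]{Odd vertices in matrix models: an asymptotic slicings formula in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic number of ribbon graphs of fixed genus with prescribed valences. The valences may be even or odd in any proportion, and may be unbounded. The result is an extension of Tutte's formula governed by a single saddle point, and it corrects a recent conjecture on non-Eulerian maps.
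\end{abstract}

\maketitle

\section{Introduction}

Orthogonal polynomials reduce the one-matrix model to recursion relations \cite{BIZ}. In the planar limit an even potential leads to one algebraic equation, while odd vertices lead to two coupled ones. Minguzzi \cite{Mi} wrote these equations for any combination of vertices and integrated them in the cubic case, recovering the result of Br\'ezin \emph{et al.} \cite{Br}. He left open the quintic and the $3+4$ vertex, proposed as tests of universality, and the higher genera.

For even vertices much is known. Tutte's slicings formula \cite{Tu} counts planar graphs with prescribed valences. Gao \cite{Ga} and Chapuy \cite{Ch} found the asymptotics in every genus for a finite set of allowed even valences. Recently Barhoumi, Gharakhloo and Hayford \cite{BGH} treated finitely many even valences in prescribed proportions, and conjectured that the same constants hold when odd valences are present. With odd vertices, asymptotics are known in every genus for cubic graphs \cite{BD} and for regular graphs \cite{EW}, and on the sphere for graphs with a given set of allowed valences, counted by edges \cite{CDK}. On the sphere there is also an exact extension of Tutte's formula, in the form of a multiple sum \cite{BGM1}.

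Our aim is one asymptotic formula for prescribed valences which holds in every genus, with no bound on the valences and no assumption on their parities or proportions. We shall see that the constants conjectured in \cite{BGH} must be modified.

Let $d_1,\dots,d_n\geq1$ be valences with even sum $2E$, and let $k$ of them be odd. We give each vertex its own coupling constant and consider the formal matrix model with action $\frac12M^2-V(M)$, where
\begin{equation}
V(M)=\sum_{i=1}^n\frac{g_i}{d_i}M^{d_i}\ .
\end{equation}
Its genus $h$ free energy $e_h(x,{\bf g})$ is the sum over connected oriented ribbon graphs of genus $h$, with weight $x$ per face, $g_i$ per vertex of type $i$, and the inverse of the order of the automorphism group. We write $\cC[f]$ for the coefficient of $g_1\cdots g_n$ in $f$ at $x=1$. Then $N_h=\cC[e_h]$ is the weighted number of such graphs with $n$ labelled vertices of valences $d_1,\dots,d_n$. Each has $F=E-n+2-2h$ faces.

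Denote by $\langle\,\cdot\,\rangle$ the average over $p\in[0,2\pi]$, and introduce the polynomials
\begin{equation}\label{PQ}
P_d(A)=\langle(A+2\cos p)^{d-1}\rangle,\qquad Q_d(A)=\langle(A+2\cos p)^{d-1}\cos p\rangle
\end{equation}
and $D_d=P_d+Q_d$. We abbreviate the index $d_i$ to $i$, and put
\begin{equation}
\Phi(A)=\sum_i\ln D_i(A)-E\ln(1+A)\ .
\end{equation}
If $k>0$ we shall see that $\Phi'$ has exactly one positive zero $a$. If $k=0$ we set $a=0$. Finally let
\begin{equation}\label{const}
\sigma^2=\Phi''(a),\qquad b=\sum_i\frac{Q_i'(a)}{D_i(a)},\qquad \chi=\sum_i\frac{D_i''(a)}{D_i(a)}-\frac b4,\qquad \omega=\frac{\sqrt b}{\sigma}\ ,
\end{equation}
with $\omega=1$ if $k=0$.

\begin{theorem}
Fix $h\geq0$ and $\varepsilon>0$. Let $\Delta^2=\sum_id_i^2$ and $\dm=\max_id_i$. Along any sequence of lists of valences with even sum such that
\begin{equation}\label{hyp}
n\leq(1-\varepsilon)E\qquad\text{and}\qquad\dm/\Delta\to0\ ,
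\end{equation}
one has
\begin{equation}\label{main}
N_h\sim\frac{\sqrt\pi}{2}\,t_h\,(8\chi)^{h/2}\,\omega\,\frac{(E-1)!}{F!}\,\frac{\prod_iD_i(a)}{(1+a)^E}\ ,
\end{equation}
where $t_0=2/\sqrt\pi$, $t_1=1/24$, $t_2=7/(4320\sqrt\pi),\dots$ are the constants of Bender and Canfield \cite{BC}.
\end{theorem}

The first condition in \eqref{hyp} is automatic if all $d_i\geq3$. The second is of the kind used by Marzouk \cite{Ma} for scaling limits of bipartite planar maps, and in Section~\ref{ex} we show that it cannot be relaxed to ``$\dm/\Delta$ is small''. For $k=h=0$ the right-hand side of \eqref{main} is Tutte's formula.

The proof takes three results from the literature: the topological recursion, the Lagrange--Good formula, and the asymptotics of quartic graphs, which serves only to identify $t_h$. Below, $c$ and $C$ are positive constants independent of the valences, and $\asymp$ means equality up to such constants.

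\section{The continuum equations in higher genus}\label{hg}

Put $r=\sqrt R$ and $\lambda=A+2r\cos p$. The continuum equations of \cite{Mi} for the recursion coefficients can be written as
\begin{equation}\label{cont}
A=\langle V'(\lambda)\rangle,\qquad R=x+r\langle V'(\lambda)\cos p\rangle\ .
\end{equation}
We solve them in formal power series in ${\bf g}$. Following Ambj{\o}rn \emph{et al.} \cite{ACKM}, we introduce the moments
\begin{equation}
\mu_j^\pm=\langle V^{(j+1)}(\lambda)(1\pm\cos p)^j\rangle,\qquad m_\pm=1-\mu_1^\pm\ .
\end{equation}
We also set $\beta=\langle V''(\lambda)\cos p\rangle$, so that $m_-=m_++2\beta$. After an integration by parts in $p$, the Jacobian matrix of the right-hand sides of \eqref{cont} with respect to $(A,R)$ has both diagonal entries equal to $\langle V''\rangle$, and off-diagonal entries $\beta/r$ and $r\beta$. The determinant of the system is therefore $m_+m_-$.

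The higher genera follow from the solution of \eqref{cont} by the topological recursion \cite[Ch.~3]{Ey}. We recall it up to signs, which play no role here. The polynomial multiplying the square root in the planar resolvent, evaluated at $A+r(z+1/z)$, has at the two edges the expansions
\begin{equation}\label{Mz}
\mathcal M(z)=m_\pm-\sum_{j\geq2}\frac{r^{j-1}\mu_j^\pm}{(2j-1)!!}\left(\frac{(z\mp1)^2}{z}\right)^{j-1}.
\end{equation}
One starts from $W_{0,2}=\dd z_1\dd z_2/(z_1-z_2)^2$. For $2h-2+l>0$ the correlator $W_{h,l}(z_0,{\bf z})$ is the sum of the residues at $z=\pm1$ of
\begin{equation}\label{TR}
\mathcal K(z_0,z)\Big[W_{h-1,l+1}(z,z^{-1},{\bf z})+{\sum}'\,W_{h'}(z,{\bf z}')\,W_{h-h'}(z^{-1},{\bf z}\setminus{\bf z}')\Big].
\end{equation}
The sum runs over $0\leq h'\leq h$ and ${\bf z}'\subset{\bf z}$, with $W_{0,1}$ excluded, and
\[
\mathcal K(z_0,z)=\frac{\big((z_0-z)^{-1}-(z_0-z^{-1})^{-1}\big)\,\dd z_0}{2r^2\,\mathcal M(z)\,(z-z^{-1})(1-z^{-2})\,\dd z}\ .
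\]
Moreover $\partial_x^le_h$ is the integral of $W_{h,l}$ from $0$ to $\infty$ in each variable, up to a sign and a term independent of ${\bf g}$ (see \cite[Sec.~5]{EO}, and also \cite{BGM2}).

We need only a power counting, which is essentially that of \cite{ACKM}. By \eqref{Mz} and \eqref{TR}, $W_{h,l}$ is a combination, with universal coefficients, of products of poles $\dd z_i/(z_i\mp1)^q$, $q\geq2$, and of monomials in $r^{-2}$, $m_\pm^{-1}$ and $r^{j-1}\mu_j^\pm$, $j\geq2$. Each of the $2h-2+l$ kernels contributes a factor $r^{-2}$, and one more factor $m_\pm^{-1}$ than factors $\mu_j^\pm$.

Give grade $q-2$ to a pole of order $q$, and grade $2j-2$ to $\mu_j^\pm$. We claim that every term of $W_{h,l}$ has grade at most $6h-6+2l$, and that in case of equality all its factors belong to the same edge. This holds for $W_{0,2}(z,z_i)$ expanded at $z=\pm1$, if zeros in $z$ are counted as poles of negative order. A term of $\mathcal K$ of grade $G$ is $O((z\mp1)^{G-1})$, so it gives a residue only against a pole of order at least $G$. For $W_{1,1}$ the bracket has double poles, whence $G\leq2$. In the other cases the order of the pole of a term of the bracket is at most $4$ plus the grades of its two poles in $z$, and strictly less if one of these lies at the other edge. Taking the residue thus raises the grade by at most $4$. By induction the bracket has grade at most $6h-10+2l$, and the claim follows.

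We use $l=5$, which lets us treat all genera together. Up to a term independent of ${\bf g}$, $\partial_x^5e_h$ is a finite combination, with coefficients depending only on $h$, of monomials
\begin{equation}\label{mono}
\cT=r^{-\gamma}\,m_+^{-\alpha_+}m_-^{-\alpha_-}\,\mu_{j_1}^\pm\cdots\mu_{j_s}^\pm\ ,\qquad j_1,\dots,j_s\geq2\ .
\end{equation}
With $\alpha=\alpha_++\alpha_-$ and $J=\sum_l(j_l-1)$, they satisfy
\begin{equation}\label{count}
\alpha=s+2h+3,\qquad\gamma=4h+6-J,\qquad J\leq3h+2\ ,
\end{equation}
and if $J=3h+2$ only one edge appears.

\section{The staircase polynomials}

The polynomials \eqref{PQ} count the staircases of $d-1$ steps which end at the initial level, or one level above it, with weight $A$ per horizontal step. They are $\tilde\delta^d$ and $\tilde\beta^{d-1}$ of \cite{Mi} at $R=1$. Explicitly,
\begin{equation}\label{Dexp}
D_d(A)=\sum_j\binom{d-1}{j}\binom{d-1-j}{\lfloor(d-1-j)/2\rfloor}A^j\ ,
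\end{equation}
where $P_d$ collects the terms with the parity of $d-1$ and $Q_d$ the others. We have $P_d'=(d-1)P_{d-1}$, and likewise for $Q_d$ and $D_d$.

Write $f\ll\tilde f$ if the coefficients of $\tilde f$ dominate those of $f$ in modulus. From \eqref{Dexp} we get $D_{d-1}\ll D_d$, hence $D_d^{(j)}\ll d^jD_d$. In particular the coefficient of $A^j$ in $D_d$ is at most $d^jD_d(0)/j!$. For $d=2\nu$ and $d|A|\leq1$,
\begin{equation}\label{tay}
\frac{P_d}{D_d(0)}=\nu A+O(|dA|^3),\qquad\frac{Q_d}{D_d(0)}=1+\frac{\nu(\nu-1)}2A^2+O(|dA|^4)\ .
\end{equation}
Homogeneity and an integration by parts in \eqref{PQ} give
\begin{equation}\label{ode}
AP_d'+2Q_d'=(d-1)P_d,\qquad AQ_d'+2P_d'=d\,Q_d\ .
\end{equation}
Adding these relations, and setting $B_d=P_d/D_d$, we find
\begin{equation}\label{U}
U_d:=\frac{D_d'}{D_d}=\frac{d-B_d}{A+2}\ .
\end{equation}

We next show that ${\rm Re}(Q_d\overline{P_d})>0$, that is $|P_d-Q_d|<|P_d+Q_d|$, for $d\geq2$ and ${\rm Re}\,A>0$. This is true for $P_2=A$, $Q_2=1$. By \eqref{ode},
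\[
P_{d+1}\pm\tfrac{d+1}dQ_{d+1}=(A\pm2)(P_d\pm Q_d)\ ,
\]
and $|A-2|<|A+2|$, so the property passes from $d$ to $d+1$.

By parity, it follows that all zeros of $P_d$ and $Q_d$ are purely imaginary. It also follows that $B_d$ and $1-B_d$ have positive real part and modulus less than $1$ in the right half-plane. Their logarithms have bounded imaginary part, so for each fixed $j\geq1$
\begin{equation}\label{logB}
(A\partial_A)^j\ln B_d=O(1),\qquad(A\partial_A)^j\ln(1-B_d)=O(1)\ ,
\end{equation}
uniformly in $d\geq2$ and $|\arg A|\leq\pi/4$. For $d=1$ we simply have $B_1=1$ and $U_1=0$. Consequently each of
\begin{equation}\label{slow}
B_d,\qquad\frac{D_d^{(j)}}{D_d}=U_d\cdots U_{d-j+1},\qquad\frac{Q_d'}{D_d}=(1-B_{d-1})U_d
\end{equation}
equals its value at any $\rho>0$ times $1+O(|A-\rho|/\rho)$, for $|A-\rho|\leq\rho/2$.

The combination that will appear in our integrals is
\begin{equation}
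L_d(A)=\frac uA\,P_d(A)+Q_d(A)+y\,D_d'(A)\ .
\end{equation}
Let $v_d(\rho)=\min(d^2\rho^2,d\rho)$. We claim that for $d\geq3$, $0<\rho\leq2/\varepsilon$, $\rho/2\leq u\leq2\rho$ and $0\leq y\leq\rho$,
\begin{equation}\label{char}
|L_d(\rho\eu^{\ii\varphi})|\leq L_d(\rho)\exp\big(-c\,v_d(\rho)\sin^2\varphi\big)\ .
\end{equation}

For large $d\rho$ we use the location of the zeros, as in Harper's method \cite{Ha}. Let $f$ be one of $P_d,Q_d,P_{d-1},Q_{d-1}$, let $\pm\ii s_j$ be its nonzero zeros, and put $\pi_j=\rho^2/(\rho^2+s_j^2)$. Then
\[
\frac{|f(\rho\eu^{\ii\varphi})|^2}{f(\rho)^2}=\prod_j\big(1-4\pi_j(1-\pi_j)\sin^2\varphi\big),
\]
while \eqref{U} and \eqref{logB} give
\[
4\sum_j\pi_j(1-\pi_j)=(\rho\partial_\rho)^2\ln f=\frac{2d\rho}{(2+\rho)^2}+O(1)\ .
\]
This proves \eqref{char} for $d\rho\geq C_0$, with $C_0$ large enough.

For $d\rho\leq C_0$ we have $L_d(\rho)\leq CD_d(0)$. The terms of degree $0$ and $2$ of $D_d$ lie both in $P_d$ or both in $Q_d$. So the Laurent polynomial $L_d$, whose coefficients are nonnegative, contains two monomials whose exponents differ by $2$, of moduli at least $D_d(0)/2$ and $cd^2\rho^2D_d(0)$. Their relative phase $2\varphi$ lowers $|L_d|$ by at least $cd^2\rho^2D_d(0)\sin^2\varphi$, which completes the proof of \eqref{char}.

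Finally, the contribution of a vertex of valence $d$ to $\mu_j^\pm$ at $r=1$ is $\ll2^jD_d^{(j)}$. This is because $0\leq\langle\cos^{q+q'}p\rangle\leq\langle(1+\cos p)\cos^qp\rangle$ for all $q,q'\geq0$. For $\mu_2^+$, the identity $(1+\cos p)^2=2(1+\cos p)-\sin^2p$ and an integration by parts show that the contribution is exactly
\begin{equation}\label{mu2}
2D_d''-\tfrac12Q_d'\ .
\end{equation}
Its coefficients lie between those of $D_d''$ and $2D_d''$.

\section{The saddle point}\label{sp}

By \eqref{U},
\begin{equation}
T(A):=(A+2)\Phi'(A)=\sum_i\tau_i(A),\qquad\tau_i=\frac{d_iA}{2(1+A)}-B_i\ .
\end{equation}
Suppose $k>0$. Then $T(0)=-k$, while $T(A)\geq EA/(1+A)-n>0$ for $A>1/\varepsilon$. So $T$ has a positive zero $a\leq1/\varepsilon$. For the moment $a$ is any such zero, and we define
\begin{equation}
K=\sum_iv_i(a)\ .
\end{equation}
Clearly $cEa^2\leq K\leq a^2\Delta^2$.

Since $\sum_i(d_i-2)\geq2\varepsilon E$, the vertices with $d_i\geq3$ carry at least a fraction $\varepsilon$ of $\sum_id_i$. As $v_d/d$ and $d$ are nondecreasing in $d$, they also carry at least this fraction of $K$ and of $\Delta^2$. By \eqref{U} and \eqref{mu2} we then have $\chi\asymp\Delta^2$, and this holds for $k=0$ too.

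Let ${\rm Re}\,A>0$. If $d_i|A|$ is below a small constant, then $B_i=1+O(d_i|A|)$ for odd $d_i$, and $B_i=d_iA/2+O(|d_iA|^2)$ for even $d_i$. Otherwise we use $|B_i|\leq1$. Writing $o_i=1$ for odd $d_i$ and $o_i=0$ for even $d_i$, we get
\[
|\tau_i|+|B_i|^2\leq C\big(o_i+v_i(|A|)\big),\qquad\tau_i(a)\leq-\tfrac12o_i+Cv_i(a)\ .
\]
Summing the second inequality over $i$ gives $k\leq CK$. The first then gives
\begin{equation}\label{TK}
|T(A)|+\sum_i|B_i(A)|^2\leq CK\qquad\text{for }|A-a|\leq a/2\text{ or }0<A\leq a\ .
\end{equation}

We now expand $\Psi=\sum_i\ln L_i(A)-E\ln(1+u+y)$. Put
\[
\xi=\frac uA-1,\qquad f_i=\xi B_i+yU_i,\qquad w=\frac{\xi A+y}{1+A},\qquad\zeta=\frac y{A+2}-\xi\ .
\]
Then $L_i=D_i(1+f_i)$ and $1+u+y=(1+A)(1+w)$, and \eqref{U} gives $\sum_if_i-Ew=\zeta T(A)$. Hence
\begin{equation}\label{Psi}
\Psi=\Phi(A)+\zeta T(A)+\sum_i\big(\ln(1+f_i)-f_i\big)-E\big(\ln(1+w)-w\big)\ .
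\end{equation}
The point $A=u=a$, $y=0$ is therefore critical. With $\delta=A-a$, and with the coefficients of $\xi$ and $y$ in $f_i,w,\zeta$ evaluated at $a$, the second order term is
\begin{equation}\label{Q1}
\cQ=\tfrac12\sigma^2\delta^2+(a+2)\sigma^2\delta\zeta-\tfrac12\Big(\sum_if_i^2-Ew^2\Big)\ .
\end{equation}

To simplify it, let $\Lambda=E/(1+a)$. At $a$ we have $\sum U_i=\Lambda$, $\sum B_i=a\Lambda$ and $\sum P_i'/D_i=\Lambda-b$. Differentiating $\Phi'$ and $T$, and using the first of \eqref{ode}, we obtain
\begin{equation}\label{ids}
\begin{gathered}
\sigma^2=\frac\Lambda{1+a}+\chi+\frac b4-\sum_iU_i^2,\qquad(a+2)\sigma^2=b-\frac{a\Lambda}{1+a}+\sum_iU_iB_i\ ,\\
\sum_id_iB_i=2a\Lambda+(2-a)b\ .
\end{gathered}
\end{equation}
The last two relations and \eqref{U} imply
\begin{equation}\label{q0}
q_0:=\sum_iB_i^2-\frac{a^2\Lambda}{1+a}=4b-(a+2)^2\sigma^2\ .
\end{equation}
The first two relations in \eqref{ids}, and \eqref{q0}, give the coefficients of $y^2$, $\xi y$ and $\xi^2$ in \eqref{Q1}. The result is
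\begin{equation}\label{Q2}
\cQ=\tfrac12\sigma^2\big(\delta+(a+2)\zeta\big)^2-2b\,(\xi-y/4)^2-\tfrac12\chi y^2\ .
\end{equation}

Since $q_0=\sum B_i^2-(\sum B_i)^2/E$ and $n\leq E$, we have $0\leq q_0\leq CK$. At fixed $u=a$, $y=0$, the second derivative of $\Psi$ with respect to $\ln A$ is, by \eqref{Q1},
\[
\cV=a(3a+4)\sigma^2-q_0\ ,
\]
and \eqref{char} gives $\cV\geq cK$. On the other hand $a(a+2)\sigma^2=aT'(a)\leq CK$, by \eqref{TK} and Cauchy's estimate. Together with \eqref{q0} this yields
\begin{equation}\label{sizes}
\cV\asymp a\sigma^2\asymp ab\asymp K,\qquad1<\omega^2=\Big(1+\frac a2\Big)^2+\frac{q_0}{4\sigma^2}\leq1+Ca\ .
\end{equation}
In particular $T'>0$ at every positive zero of $T$, so that $a$ is unique.

\section{Derivation of the integral representation}

We must compute $\cC[\cT]$ for the monomials \eqref{mono}. The reflection $A\to-A$, $g_i\to(-1)^{d_i}g_i$ preserves \eqref{cont} and exchanges $\mu_j^+$ with $(-1)^{j-1}\mu_j^-$. It also preserves $\cC$, because $\sum d_i$ is even. We may therefore assume $\alpha_+>0$.

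Let $\Pi=r^{-\gamma}\mu_{j_1}^\pm\cdots\mu_{j_s}^\pm$. If $\alpha_-=0$, the relation $m_-=m_++2\beta$ gives $\cT=\cG_1+\cG_2$, where
\begin{equation}\label{G12}
\cG_1=\frac{\Pi\,m_+^{-\kappa}}{m_+m_-}\quad(\kappa=\alpha-2),\qquad\cG_2=\frac{2\beta\,\Pi\,m_+^{-\kappa}}{m_+m_-}\quad(\kappa=\alpha-1)\ .
\end{equation}
In both cases $\kappa\geq1$.

For the system \eqref{cont}, the Lagrange--Good formula \cite{Go} states that, for a function $G(A,R,{\bf g})$, the value of $G/(m_+m_-)$ on the solution is
\begin{equation}\label{LG}
\sum_{n_P,n_Q\geq0}\frac{\partial_A^{n_P}\partial_R^{n_Q}}{n_P!\,n_Q!}\Big[G\,\Big(\sum_ig_ir^{d_i-1}P_i\big(\tfrac Ar\big)\Big)^{n_P}\Big(\sum_ig_ir^{d_i}Q_i\big(\tfrac Ar\big)\Big)^{n_Q}\Big]_{A=0,\,R=x}.
\end{equation}
We apply it to \eqref{G12}, expanding $m_+^{-\kappa}$ in powers of $\mu_1^+=\sum_ig_ir^{d_i-2}D_i'(A/r)$.

In the coefficient of $g_1\cdots g_n$ each vertex is used once. An ordered list $I=(i_1,i_2,\dots)$ of distinct vertices is used by the moments in $\Pi$, and by $2\beta$ if it is present. We denote their contributions at $r=1$ by $\psi_{l,i_l}(A)$; for $2\beta$ this is $2Q_i'$. Of the other vertices, $n_P$ contribute $P_i$, $n_Q$ contribute $Q_i$, and $\ell$ contribute $D_i'$.

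The derivatives in $A$ select the power $A^{n_P}$. By homogeneity and \eqref{count}, it is accompanied by $R^{F-5+n_Q}$. Such a term thus receives the weight
\begin{equation}\label{weight}
n_P!\ \frac{(F-5+n_Q)!}{(F-5)!}\ \frac{\Gamma(\kappa+\ell)}{\Gamma(\kappa)}\ .
\end{equation}
Again by \eqref{count}, $(n_P+1)+(F-4+n_Q)+(\kappa+\ell)=E$. By Dirichlet's integral over the simplex $\theta,\eta\geq0$, $\theta+\eta\leq1$, the weight equals
\[
\frac{(E-1)!}{(F-5)!\,\Gamma(\kappa)}\int\dd\theta\,\dd\eta\ \theta^{n_P}\eta^{\kappa+\ell-1}(1-\theta-\eta)^{F-5+n_Q}\ .
\]
The sum over the roles of the vertices now factorizes. For $\cG=\cG_1$ or $\cG_2$ we obtain the exact formula
\begin{equation}\label{int}
\cC[\cG]=\frac{(E-1)!}{(F-5)!\,\Gamma(\kappa)}\sum_I\int\eta^{\kappa-1}\dd\theta\,\dd\eta\oint\frac{\dd A}{2\pi\ii A}\ G_I\prod_l\frac{\psi_{l,i_l}(A)}{D_{i_l}(A)}\ ,
\end{equation}
where
\begin{equation}\label{GI}
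G_I=(1-\theta-\eta)^{F-5}\prod_{i\in I}D_i\prod_{i\notin I}\Big(\frac\theta AP_i+(1-\theta-\eta)Q_i+\eta D_i'\Big)\ .
\end{equation}
The factors $D_{i_l}$ cancel in \eqref{int}, so the contour is any circle $|A|=\rho$, and $\rho$ may depend on $(\theta,\eta)$. In the variables $u=\theta/(1-\theta-\eta)$ and $y=\eta/(1-\theta-\eta)$,
\begin{equation}\label{uy}
\eta^{\kappa-1}G_I\,\dd\theta\,\dd\eta=y^{\kappa-1}(1+u+y)^{-E}\prod_{i\in I}D_i\prod_{i\notin I}L_i\ \dd u\,\dd y\ .
\end{equation}

Two features of this formula will be used. First, for $A=\rho>0$, \eqref{GI} is a product of nonnegative affine functions, so \emph{$\ln G_I$ is concave in $(\theta,\eta)$}. Second, the weights \eqref{weight} are positive, so \eqref{LG} respects domination of coefficients. For upper bounds we may thus replace each $\psi_{l,i}$ coming from $\Pi$ by $2^{j_l}D_i^{(j_l)}$. Since $m_-^{-1}\ll m_+^{-1}$, a monomial $\cT$ with $\alpha_+,\alpha_->0$ is bounded by the corresponding $\cG_1$.

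\section{The limit of many vertices}

Let $\cN=\eu^{\Phi(a)}(E-1)!/(F-5)!$. We shall prove that every monomial \eqref{mono} satisfies
\begin{equation}\label{upper}
\cC[\cT]=O\Big(\cN\,\Delta^{1-\alpha}\prod_{l=1}^s\sum_id_i^{\,j_l}\Big)\ ,
\end{equation}
and that for $\cT_+=r^{-\gamma}m_+^{-\alpha}(\mu_2^+)^s$
\begin{equation}\label{top}
\cC[\cT_+]\sim\cN\,\omega\,(2\chi)^s\int_0^\infty\frac{y^{\alpha-2}}{\Gamma(\alpha-1)}\,\eu^{-\chi y^2/2}\,\dd y\ .
\end{equation}
It is enough to do so along subsequences, so we may assume that $K\to\infty$ or that $K$ is bounded. Here $K=0$ when $k=0$. In both cases we use
\begin{equation}\label{Klow}
K\geq\frac{a^2\Delta^2}{1+a\dm},\qquad\max_iv_i(a)\leq\frac{2a^2\dm^2}{1+a\dm}\ .
\end{equation}

\subsection{The case $K\to\infty$}

By \eqref{Klow}, $\max_iv_i=o(K)$ and $a\Delta/K\leq\sqrt{2/K}+2\dm/\Delta\to0$. By \eqref{sizes} the latter means
\begin{equation}\label{bD}
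\Delta=o(b)\ .
\end{equation}
Write $A=a(1+t)$ and $u=a(1+X)$. We first consider the window in which the scaled variables $\sqrt K\,t$, $\sqrt K\,X$ and $\Delta y$ are bounded.

There $\xi$ and $\zeta$ are $O(K^{-1/2})$, because $1/\Delta\leq a/\sqrt K$. Since $|U_i|\leq d_i$, hypothesis \eqref{hyp} gives $\max_i|f_i|\to0$. Also $\sum|f_i|^2+E|w|^2=O(1)$, by \eqref{TK} and $Ea^2\leq CK$. Cauchy's estimates and \eqref{TK} give
\[
T(A)=(a+2)\sigma^2\delta+O(1),\qquad\Phi(A)=\Phi(a)+\tfrac12\sigma^2\delta^2+o(1)\ .
\]
Inserting this in \eqref{Psi}, and using \eqref{slow} to evaluate $B_i$ and $U_i$ at $a$, we find $\Psi=\Phi(a)+\cQ+o(1)$. Hence, uniformly in $I$,
\begin{equation}\label{loc}
G_I=G_*\,\eu^{\cQ+o(1)},\qquad G_*=(1+a)^{\kappa+2}\,\eu^{\Phi(a)}\ .
\end{equation}
Here we may put $\delta=at$ and $\xi=X-t$. By \eqref{Q1}, $\cQ$ then has bounded coefficients in the scaled variables, and we pass to a subsequence along which they converge.

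The coefficient of $t^2$ in $\cQ$ is $\cV/2>0$. Let $t_*(X,y)$ be the real minimizer and $\cQ_*$ the minimum. By \eqref{Q2}, the Hessian of $\cQ$ in $(t,X)$ has determinant $-4a^2b\sigma^2$, and the critical value of $\cQ$ in $(t,X)$ is $-\chi y^2/2$. Therefore, for some real $X_0$,
\begin{equation}\label{Qstar}
\cQ_*=-\frac{2a^2b\sigma^2}{\cV}(X-X_0y)^2-\frac12\chi y^2\ .
\end{equation}
In the scaled variables this form has bounded coefficients. By \eqref{sizes} and $\chi\asymp\Delta^2$ its determinant is bounded below, so it is uniformly negative definite.

\emph{The contour integral.} Fix $\sqrt K\,X$ and $\Delta y>0$, and take $A=\rho\eu^{\ii\varphi}$ with $\rho=a(1+t_*)$. By \eqref{char}, the integrand of \eqref{int} is at most its value at $\varphi=0$ times $\eu^{-cK\sin^2\varphi}$. So only the arcs of length $O(K^{-1/2})$ around $\varphi=0$ and $\varphi=\pi$ matter. On the first, $\cQ=\cQ_*-\cV\varphi^2/2+o(1)$. On the second we use the parity relation
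\[
L_i(-A)=(-1)^{d_i}\big(L_i(A)-2yQ_i'(A)\big)\ .
\]
By \eqref{slow} it produces an extra factor of modulus $\exp(-2yb(1+o(1)))$, which tends to zero by \eqref{bD}.

The only polynomials $\psi$ we need are multiples of $D_i^{(j)}$, of $Q_i'$ and of \eqref{mu2}. For them $\psi/D_i$ is constant in the window up to a factor $1+o(1)$, again by \eqref{slow}. The contour integral is thus
\begin{equation}\label{circle}
(1+o(1))\,\frac{G_*\,\eu^{\cQ_*}}{\sqrt{2\pi\cV}}\prod_l\frac{\psi_{l,i_l}(a)}{D_{i_l}(a)}\ .
\end{equation}

\emph{The tails.} On the simplex use the affine coordinate
\[
Z=\Big(\frac{\sqrt K}a\Big(\theta-\frac a{1+a}\Big),\ \Delta\eta\Big)\ .
\]
In the window, $Z$ is a uniformly invertible linear function of $(\sqrt KX,\Delta y)$, up to $o(1)$. Take a ray from $Z=0$, and use along the whole ray the radius $\rho=a(1+t_*)$ belonging to its point with $|Z|=1$.

By \eqref{loc} and \eqref{Qstar}, $\ln(G_I/G_*)$ at $A=\rho$ is at most $-c$ at that point. At $Z=0$ it lies between $-o(1)$ and $C$. Concavity then gives $G_I\leq CG_*\eu^{-c|Z|}$ for $|Z|\geq1$ on the ray, and for $|Z|\leq1$ this follows from \eqref{loc}.

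If $|Z|\leq c_0\sqrt K$ with $c_0$ small, the hypotheses of \eqref{char} hold, and the integration over $\varphi$ gains a factor $CK^{-1/2}$. If $|Z|>c_0\sqrt K$, the same factor is gained by halving $c$. On the whole simplex the contour integral is therefore bounded by
\[
CG_*K^{-1/2}\eu^{-c|Z|}\prod_l\frac{\psi_{l,i_l}(a)}{D_{i_l}(a)}\ ,
\]
uniformly in $I$, and dominated convergence applies to \eqref{circle}.

By \eqref{Qstar}, $\int\dd u\,\eu^{\cQ_*}/\sqrt{2\pi\cV}=\eu^{-\chi y^2/2}/(2\sigma\sqrt b)$, and $\sigma\sqrt b=b/\omega$. Thus
\begin{equation}
\cC[\cG]=(1+o(1))\,\frac{\cN\omega}{2b}\int_0^\infty\frac{y^{\kappa-1}}{\Gamma(\kappa)}\eu^{-\chi y^2/2}\dd y\ \sum_I\prod_l\frac{\psi_{l,i_l}(a)}{D_{i_l}(a)}\ .
\end{equation}
For $\cG_2$ the sum over the vertex used by $2\beta$ gives at most $2b$. For $\cG_1$ this factor is absent and the integral is larger by a factor of order $\Delta$, so $\cG_1$ is smaller by $O(\Delta/b)=o(1)$. This proves \eqref{upper}. For $\cG_2$ in the case of $\cT_+$, \eqref{mu2} shows that the sum over $I$ is asymptotic to $2b(2\chi)^s$, since $\dm^2=o(\chi)$ makes coincident indices negligible. This proves \eqref{top}.

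\subsection{The case of bounded $K$}

Now $k\leq CK$ is bounded, and we may take it to be constant. By \eqref{Klow}, $a\Delta$ is bounded. From \eqref{TK}, \eqref{sizes} and \eqref{tay} we get
\[
\Phi(a)-\Phi(0)\to0,\qquad\omega\to1,\qquad\chi\sim\chi_0:=\sum_{d_i=2\nu_i\text{ even}}\nu_i(\nu_i-1)\ .
\]
We choose the circle $|A|=\rho=1/\Delta$, and first let $u,y=O(1/\Delta)$. For an odd vertex $L_i/D_i(0)=u/A+o(1)$. For an even vertex, \eqref{tay} gives
\[
\ln\frac{L_i}{D_i(0)}-\nu_i\ln(1+u+y)=\frac{\nu_i(\nu_i-1)}2\big(A^2+2yA-(u+y)^2\big)+O\Big(\frac{d_i^3}{\Delta^3}\Big),
\]
and the errors sum to $o(1)$. Hence, if $k'$ odd vertices lie outside $I$,
\begin{equation}\label{loc2}
G_I=\eu^{\Phi(0)}\big((u/A)^{k'}\eu^\Theta+o(1)\big),\qquad\Theta=\frac{\chi_0}2\big(A^2+2yA-(u+y)^2\big)\ .
\end{equation}

At $A=\rho$, the ratio $G_I/\eu^{\Phi(0)}$ tends to $1$ at the point $(u,y)=(\rho,0)$. It is less than $1/2$ on the segment $u+y=C_1/\Delta$, if $C_1$ is a large constant. Concavity along the rays from that point gives
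\[
G_I\leq C\eu^{\Phi(0)}\eu^{-c\Delta(\theta+\eta)}
\]
on the whole simplex. By positivity of the coefficients, the modulus of the integrand of \eqref{int} on the circle is at most its value at $A=\rho$.

On the circle we also have $\sum_i|Q_i'/D_i|=O(\Delta)$ and $\sum_iQ_i'/D_i=\chi_0A+o(\Delta)$. Counting powers of $\Delta$ in \eqref{int} now gives \eqref{upper}.

For $\cT_+$, the lists $I$ containing an odd vertex are negligible, since $k$ is bounded and $\dm=o(\Delta)$. Dominated convergence gives $\cC[\cT_+]=\cN(2\chi_0)^s(\mathcal J+o(\Delta^{1-\alpha}))$, with
\[
\mathcal J=\int_0^\infty\!\!\int_0^\infty\dd u\,\dd y\oint\frac{\dd A}{2\pi\ii A}\Big(\frac uA\Big)^k\eu^\Theta\Big(\frac{y^{\alpha-3}}{\Gamma(\alpha-2)}+\frac{2\chi_0A\,y^{\alpha-2}}{\Gamma(\alpha-1)}\Big)\ .
\]
An integration by parts in $y$ replaces the last bracket by $\chi_0(u+y+A)\,y^{\alpha-2}/\Gamma(\alpha-1)$. Put
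\[
H(A)=\eu^{\chi_0(A^2/2+yA)}=\sum_kH_kA^k,\qquad Y_k=\int_0^\infty\frac{u^k\,\dd u}{H(u)}\ .
\]
Since $\eu^\Theta=\eu^{-\chi_0y^2/2}H(A)/H(u)$, we obtain
\[
\mathcal J=\int_0^\infty\frac{y^{\alpha-2}}{\Gamma(\alpha-1)}\eu^{-\chi_0y^2/2}S_k\,\dd y,\qquad S_k=\chi_0\big(H_k(Y_{k+1}+yY_k)+H_{k-1}Y_k\big)\ ,
\]
with $H_{-1}=0$. The equation $H'=\chi_0(A+y)H$ gives $S_0=1$, as well as
\[
\chi_0(Y_{k+2}+yY_{k+1})=(k+1)Y_k,\qquad(k+1)H_{k+1}=\chi_0(yH_k+H_{k-1})\ .
\]
These relations imply $S_{k+1}=S_k$. So $S_k=1$ for all $k$, and \eqref{top} holds in this case too.

\subsection{End of the proof}

We have $\sum_id_i^j\leq\dm^{j-2}\Delta^2$. Hence \eqref{upper} and \eqref{count} give
\[
\cC[\cT]=O\big(\cN\,\Delta^{J-2h-2}(\dm/\Delta)^{J-s}\big)\ .
\]
This is $o(\cN\Delta^h)$ unless $s=J=3h+2$. By Section~\ref{hg}, the only such monomials are $\cT_+$, with $\alpha=5h+5$, and its reflection. By \eqref{top} each contributes asymptotically a constant times $\cN\omega\chi^{h/2}$. As $\cC[\partial_x^5e_h]=N_hF!/(F-5)!$, we conclude that
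\begin{equation}\label{ch}
N_h=(c_h+o(1))\,\chi^{h/2}\,\omega\,\frac{(E-1)!}{F!}\,\eu^{\Phi(a)}\ ,
\end{equation}
with $c_h$ depending only on $h$.

The constant can be read off from one example. For $n$ quartic vertices, $a=0$, $\chi=2n$ and $\eu^{\Phi(0)}=3^n$. The number $4nN_h/n!$ of rooted quartic graphs is known to be asymptotic to $4^ht_h\,n^{5(h-1)/2}12^n$ (see \cite{Ga}, or \cite[Theorems 1 and 2]{Ch}). Stirling's formula then gives $c_h=\frac{\sqrt\pi}28^{h/2}t_h$, and the theorem is proved.

\section{The solution for mixed and regular vertices}\label{ex}

Suppose that finitely many valences occur in fixed rational proportions, with $E/n=\bar e>1$. Then $a$, $\omega$ and $\bar\chi=\chi/n$ are constants, and \eqref{main} becomes
\begin{equation}\label{prop}
\frac{N_h}{n!}\sim t_h\,\omega\,\frac{(8\bar\chi)^{h/2}(\bar e-1)^{2h-5/2}}{\sqrt{8\bar e}}\ n^{(5h-7)/2}\,\Omega^n,\qquad\Omega=\frac{\bar e^{\,\bar e}\,\eu^{\Phi(a)/n}}{(\bar e-1)^{\bar e-1}}\ .
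\end{equation}
For even valences, $\omega=1$ and $\chi=\sum_i\frac{d_i}2(\frac{d_i}2-1)$, and this is the leading term found in \cite{BGH}. (There the half-edges are labelled, which multiplies $N_h$ by $\prod_id_i$.) Conjecture~1 of \cite{BGH} asserts that the same constants hold when odd valences are present. Formula \eqref{prop} confirms the conjectured exponent and identifies the growth rate. But $\omega>1$ whenever $k>0$, by \eqref{sizes}, so the conjectured constant is already incorrect on the sphere.

By \eqref{U}, the equation for $a$ can be written as $\sum_i(aD_i'-P_i)/D_i=0$. For $n_3$ cubic and $n_4$ quartic vertices it reads
\begin{equation}
n_3\,\frac{a^2+2a-2}{a^2+2a+2}+n_4\,\frac{2a^2(a+3)}{a^3+3a^2+6a+3}=0\ .
\end{equation}
Formula \eqref{main} then holds uniformly in the ratio $n_3/n_4$, including the crossover to the purely quartic model.

When all valences equal $d=2\nu\geq3$, with $\nu$ an integer or a half-integer, we have $B_d(a)=\nu a/(1+a)$ and $U_d(a)=\nu/(1+a)$. Solving \eqref{ode} for $Q_d'$ gives $b=n(d-2)B_d(a)/(2-a)$. Then \eqref{q0} and the first of \eqref{ids} give
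\begin{equation}
\omega^2=\frac{2(1+a)(2+a)}{4+a},\qquad\chi=\frac{n\,\nu(\nu-1)}{\omega^2}\ ,
\end{equation}
so that
\begin{equation}\label{reg}
\frac{N_h}{n!}\sim\frac{t_h}n\left(\frac{8\nu(\nu-1)^5n^5}{\omega^2}\right)^{(h-1)/2}\Omega^n\ .
\end{equation}
For the quintic vertex, $a$ is the positive root of $a^4+4a^3+4a^2+4a=2$, and
\[
\Omega=\frac{4\cdot5^{5/2}\,(a^2+a+1)}{3^{3/2}\,(1+a)^{5/2}}\ .
\]

For the cubic vertex, $a=\sqrt3-1$, $\omega=\sqrt2$ and $\Omega^2=12\sqrt3$. With $h=0$ and $n=2l$, \eqref{reg} gives $(12\sqrt3)^l\,l^{-7/2}/\sqrt{6\pi}$. This agrees with Stirling's formula applied to the exact coefficient
\[
\frac{8^l\,\Gamma(3l/2)}{2\,\Gamma(l+3)\,\Gamma(l/2+1)}
\]
of \cite{Br,Mi}, and gives an independent check of the factor $\omega$. (The factor $\eu^3$ in the asymptotics printed in \cite{Mi} should be omitted.)

We finally show why the second condition in \eqref{hyp} is needed. For even valences $d_i=2\nu_i$ one has $m_+=m_-=m$ and $e_1=-\frac1{12}\ln(Rm/x)$, see \cite{BIZ,BGH}. Formula \eqref{LG} in the single variable $R$ gives
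\[
\cC\Big[\frac{(1-m)^\ell}m\Big]=\frac{E!}{(E-n)!}\,\pi_\ell\prod_iD_i(0),\qquad\cC[\ln R]=\frac{(E-1)!}{(E-n)!}\prod_iD_i(0)\ .
\]
Here $\pi_\ell$ is the probability that $\ell$ balls, drawn without replacement from $n$ colour classes of sizes $\nu_i$, have distinct colours. Expanding $\ln m$ and summing by parts,
\begin{equation}
N_1=\frac{(E-1)!}{12\,F!}\prod_iD_i(0)\,\Big(E\sum_{\ell\geq2}\frac{1-\pi_\ell}{\ell(\ell-1)}-1\Big)\ .
\end{equation}
Take $n-1$ quartic vertices and one vertex of valence $2\nu$, with $\nu/\sqrt\chi\to\vartheta\in(0,1)$. Then
\[
\pi_\ell=\frac{2^\ell\binom{n-1}\ell+\nu\,2^{\ell-1}\binom{n-1}{\ell-1}}{\binom E\ell}\ \longrightarrow\ \pi(z)=(1+\vartheta z)\,\eu^{-\vartheta z-(1-\vartheta^2)z^2/2}
\]
for $\ell\sim zE/\sqrt\chi$, a limit familiar from the birthday problem \cite{CP}. Since $1-\pi_\ell\leq\min(1,\ell^2\chi/E^2)$, the ratio of $N_1$ to the right-hand side of \eqref{main} tends to
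\[
\sqrt{\frac2\pi}\int_0^\infty\frac{1-\pi(z)}{z^2}\,\dd z\ .
\]
This is less than $1$, because $\pi(z)>\eu^{-z^2/2}$ for $z>0$. So \eqref{main} can fail when $\dm/\Delta$ has an arbitrarily small positive limit.

\section{Conclusions}

The two continuum equations required by odd vertices can be handled for all valences at once. Lagrange inversion turns their solution into an integral with a log-concave integrand, whose saddle point is fixed by one equation in one unknown. In every genus the result is Tutte's formula with the binomial coefficients replaced by staircase polynomials, multiplied by $\omega$ and by a universal constant times $\chi^{h/2}$. This establishes the universality proposed in \cite{Mi}, and gives the correct form of the conjecture of \cite{BGH} at leading order.

We have not estimated the rate of convergence, which is known to be $O(n^{-1/2})$ in the even case treated in \cite{BGH}. It also remains to treat a genus growing with $n$, and vertices of valence comparable with $\Delta$. The representation \eqref{int} is exact and remains available in the latter case.

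\end{document}
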